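\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{corC}{Corollary \ref{cor:casson}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Cob}{\operatorname{Cob}}
\newcommand{\uCob}{\underline{\operatorname{Cob}}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\uRep}{\underline{\operatorname{Rep}}}
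\newcommand{\sVec}{\operatorname{sVec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Net}{\operatorname{Net}}
\newcommand{\ber}{\operatorname{ber}}

\title{TQFTs in all dimensions and the tensor categories they generate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which invariants of closed $d$-manifolds have an abelian realization, for any $d$ and any tangential structure, among those that vanish on manifolds of large corank. The tensor category generated by such an invariant is an exterior product of Deligne categories and of copies of a category of representations of $\mathfrak{osp}(1|2)$, and we compute all its parameters for the Casson--Walker--Lescop invariant. Without the vanishing condition, every finitely generated semisimple symmetric tensor category occurs as a full subcategory, already for surfaces with a principal bundle for one fixed group.
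\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero. Fix a dimension $d$ and a kind of structure on manifolds, and let $\Cob$ be the corresponding category of $d$-dimensional cobordisms. An \emph{evaluation} is a function $\alpha$ from closed connected $d$-manifolds to $\kk$. A \emph{realization} of $\alpha$ in a symmetric tensor category $\cC$ is a topological quantum field theory (TQFT) $\Cob\to\cC$ with partition function $\alpha$, see \cite{A}. The universal construction \cite{BHMV,KS} supplies a canonical target. One linearizes $\Cob$, replaces closed components by their values, divides by negligible morphisms and takes the pseudo-abelian envelope. The resulting tensor category $\uCob_\alpha$ is semisimple exactly when $\alpha$ has a realization in an abelian tensor category.

These categories have been studied in detail for surfaces. Comes \cite{Co} noticed that a constant evaluation leads to the Deligne category $\Rep(S_t)$. Khovanov, Ostrik and Kononov \cite{KOK} treated all evaluations of oriented surfaces. The semisimple categories they obtain are exterior products of categories $\uRep(S_t)$ and at most one more factor, which is either $\uRep(O_t)$ or a category $\cO$ of representations of $\mathfrak{osp}(1|2)$. Czenky \cite{Cz} turned to unoriented surfaces and found the new factor $\uRep(S_t\wr\mathbb Z_2)$.

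This work depends on presenting $\Cob$ by a Frobenius algebra, and it raises two questions. Which tensor categories are generated by invariants of manifolds of higher dimension? And can cobordisms produce semisimple categories that are not built from those of Deligne? We answer the first for a class of invariants that includes the perturbative and the non-semisimple quantum invariants of $3$-manifolds discussed below. We answer the second in the affirmative.

\medskip

The \emph{corank} of a connected manifold is the largest number of disjoint closed connected two-sided hypersurfaces whose complement is connected. We say that $\alpha$ has \emph{bounded corank} if it vanishes on all manifolds of large enough corank. For oriented surfaces this says that the generating function of $\alpha$ is a polynomial.

Let $\cE$ be the linear category of connected cobordisms between connected $(d-1)$-manifolds. For an object $\Sigma$, let $V(\Sigma)$ be the span of the connected manifolds bounded by $\Sigma$, modulo the kernel of the pairing given by gluing and applying $\alpha$. For an endomorphism $Y$ in $\cE$, let $\tau(Y)$ be the value of $\alpha$ on the manifold obtained by gluing together the two ends of $Y$.

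\begin{thmI}
Let $\alpha$ be an evaluation of bounded corank. Then $\alpha$ has an abelian realization if and only if
\begin{itemize}
\item[(F)] each $V(\Sigma)$ is finite dimensional, and
\item[(T)] $\tau=\sum_S m_S\tr_S$ is a locally finite $\kk$-linear combination of characters of simple $\cE$-modules.
\end{itemize}
In that case $\alpha$ vanishes in corank at least $2$, and there is an equivalence of symmetric tensor categories
\[
\uCob_\alpha\simeq\mathop{\boxtimes}_{S}\cD_S .
\]
Here $S$ runs, up to duality, over the simple modules occurring in $\tau$ or in $V$. Each $\cD_S$ is one of $\uRep(GL_{t_S})$, $\uRep(O_{t_S})$, $\uRep(Sp_{t_S})$ and $\cO$, where $t_S=m_S-[V:S]$. There is a realization in super vector spaces if and only if all $m_S$ are integers.
\end{thmI}

The type of each factor is specified in Section \ref{sec:thmI}. The proof uses no presentation of $\Cob$, so it applies to oriented and unoriented manifolds alike.

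In dimension $3$ we work with cobordisms carrying the usual signature weight. We show that Theorem I applies to every coefficient of positive degree of the Le--Murakami--Ohtsuki (LMO) invariant. It also applies to the Lyubashenko invariant of any non-semisimple modular category, which turns out to generate $\cO$. For the first LMO coefficient we obtain the following.

\begin{corC}
Let $\lambda$ be the Casson--Walker--Lescop invariant and $s\in\kk^\times$. Let $\alpha$ be the evaluation of Section \ref{sec:casson}, given in weight zero by $\alpha(M)=-12\,s\,i^{\,b_1(M)-1}\lambda(M)$. Then
\[
\uCob_\alpha\simeq\mathop{\boxtimes}_{k\geq0}\uRep(O_{t_k}),\qquad
t_k=(-1)^k(k+1)\bigl(1-2k(k+2)\bigr)s-2\delta_{k,0}-\delta_{k,3}.
\]
Moreover, $\alpha$ is the partition function of a TQFT with values in super vector spaces if and only if $s\in\mathbb Z$.
\end{corC}

Our second main result shows that no such list exists when the corank is unbounded.

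\begin{thmII}
Let $B$ be the closed oriented surface of genus $2$, and let $\Cob$ be the category of oriented $2$-dimensional cobordisms with a map to $B$. For every finitely generated semisimple tensor category $\cC$ there is an evaluation $\alpha$ such that $\uCob_\alpha$ is semisimple and contains $\cC$ as a full tensor subcategory, generated by a direct summand of one circle.
\end{thmII}

Thus $\Rep(E_8)$ and the Delannoy category \cite{HSS} both come from surfaces with a principal $\pi_1(B)$-bundle. Theorem II gives an embedding and not an equivalence. The two theorems leave open what can happen in unbounded corank for manifolds of dimension $d\geq 3$ that carry no bundle.

\medskip

Several earlier ideas enter the proofs. The realization in Theorem I generalizes the two Frobenius algebras attached in \cite{KOK} to linear and to constant generating functions. The use of $\mathfrak{osp}(1|2)$ to suppress cycles also appears in \cite{CJSSS}. Abelian realizations and traces are studied for general monoidal categories in \cite{Me,IKO}. Theories that satisfy the usual gluing law only along trees go back to Kerler \cite{Ke}. Functors extending the LMO and Lyubashenko invariants were built in \cite{MO,CL} and in \cite{KL,DGGPR,Ne}, by restricting the cobordisms or weakening the axioms; ours are monoidal and defined on all cobordisms. The odd Lie algebra of Section \ref{sec:lmo} is a formal version of the one in Rozansky--Witten theory \cite{RW,Ka,Ko}, and the modules found there are modelled on the Frohman--Nicas theory \cite{FN}. Field theories on surfaces with a map to a space were developed by Turaev \cite{T2}.

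Section \ref{sec:prelim} fixes conventions. Section \ref{sec:modules} studies the modules attached to an evaluation, and Section \ref{sec:thmI} proves Theorem I. The applications to $3$-manifolds are in Section \ref{sec:three}, and Theorem II is proved in Section \ref{sec:thmII}. Table \ref{table} collects the notation.

\begin{table}[h]
\centering
\begin{tabular}{|m{2.2cm}|m{10cm}|}
\hline
Notation & Meaning\\ \hline
$\uCob_\alpha$ & The tensor category generated by $\alpha$.\\ \hline
$\cE$ & Connected cobordisms between connected manifolds.\\ \hline
$V$, $I$ & The module of fillings, and the span of the looped ones.\\ \hline
$J_S$ & The submodule of $V$ spanned by the coefficients of $S$.\\ \hline
$\cO$ & The category generated by the sequence $(1,0,0,\dots)$.\\ \hline
\end{tabular}
\caption{}\label{table}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories}\label{sec:tensor}
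A \emph{tensor category} is a $\kk$-linear, pseudo-abelian, rigid symmetric monoidal category with $\End(\one)=\kk$. When we call it \emph{abelian} or \emph{semisimple}, we also require its Hom spaces to be finite dimensional. In an abelian tensor category, nilpotent endomorphisms have trace zero. A morphism $f$ is \emph{negligible} if $\tr(gf)=0$ for all $g$ in the opposite direction. A semisimple tensor category has no non-zero negligible morphisms. An infinite exterior product is the union of its finite subproducts.

We need the following categories.

$\diamondsuit$ For $t\in\kk$, consider the universal tensor category on an object of dimension $t$, and its versions for an object with a symmetric or a skew-symmetric perfect pairing. Their quotients by negligible morphisms are $\uRep(GL_t)$, $\uRep(O_t)$ and $\uRep(Sp_t)$. They are semisimple for every $t$ \cite[\S\S9--10]{D}. Their morphisms are generated by the pairing, its inverse and the symmetry.

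$\diamondsuit$ We write $\cO$ for $\uCob_\alpha$ when $\Cob$ consists of oriented surfaces, $\alpha(S^2)=1$, and $\alpha$ vanishes in positive genus. It is semisimple, and equivalent to the category of representations of $\mathfrak{osp}(1|2)$ generated by the standard one \cite[\S5]{KOK}.

Let $A\in\cO$ be the circle, and let $\kappa_p:A^{\otimes p}\to\one$ be the sphere with $p$ holes. Then $\kappa_0=1$, and $A=\one\oplus U$ with $U=\ker\kappa_1$ of dimension $-1$. This sum is orthogonal for the pairing $\kappa_2$. The morphisms $\kappa_p$ obey three rules:
\begin{equation}\label{eq:kappa}
\begin{gathered}
\text{inserting the unit in $\kappa_p$ gives $\kappa_{p-1}$;}\\
\text{contracting $\kappa_{p+1}$ with $\kappa_{q+1}$ along one copy of $A$ gives $\kappa_{p+q}$;}\\
\text{contracting two arguments of $\kappa_p$ with each other gives $0$.}
\end{gathered}
\end{equation}
All of this remains true in $\sVec$ for the exterior algebra $\Lambda=\Lambda(\xi,\eta)$, with $\kappa_p(a_1,\dots,a_p)=\varepsilon(a_1\cdots a_p)$, where $\varepsilon$ is the even form with $\varepsilon(1)=\varepsilon(\xi\eta)=1$. The last rule holds because multiplication by any element of $\Lambda$ has supertrace zero.

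\subsection{Cobordisms}
We let $\Cob$ be the category of $d$-dimensional cobordisms with any tangential structure, or the weighted category of Section \ref{sec:weighted}. It is rigid symmetric monoidal, and $\overline\Sigma$ denotes the dual of $\Sigma$.

A \emph{piece} is a connected cobordism $X:\Sigma_1\sqcup\dots\sqcup\Sigma_r\to\emptyset$, where the $\Sigma_j$ are connected. We call them its \emph{legs}. By duality a leg $\Sigma_j$ may be viewed as an outgoing boundary $\overline\Sigma_j$. A connected cobordism is \emph{looped} if its corank is positive, that is, if it is obtained by gluing together two legs of a piece.

Every cobordism is a disjoint union of connected ones, and every composition is a sequence of gluings along connected hypersurfaces. So, as in \cite{A}, a TQFT $Z:\Cob\to\cC$ is given by objects $Z(\Sigma)$ for connected $\Sigma$, and morphisms $Z(X):\bigotimes_jZ(\Sigma_j)\to\one$ for all pieces. These must be compatible with reordering the legs and satisfy:
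\begin{itemize}
\item[(G0)] the cylinder gives a perfect pairing $Z(\Sigma)\otimes Z(\overline\Sigma)\to\one$;
\item[(G1)] gluing two different pieces along one leg corresponds to contraction with the inverse of this pairing;
\item[(G2)] the same holds for gluing together two legs of one piece.
\end{itemize}

\subsection{Recognizing $\uCob_\alpha$}
For a realization $Z$ of $\alpha$ in $\cC$, let $\cC_Z$ be the pseudo-abelian envelope of the linear span of the image of $Z$. It has a faithful tensor functor to $\cC$. The next lemma is standard, compare \cite[\S\S2--3]{KOK}.

\begin{lemma}\label{lem:recognize}
If $\cC$ is abelian, then $\uCob_\alpha$ is semisimple, and it is the quotient of $\cC_Z$ by its negligible morphisms. Suppose also that $\cC$ is semisimple, and that $\cC_Z\to\cC$ is full on a full tensor subcategory $\mathcal P\subset\cC_Z$. Then $\mathcal P$ embeds fully in $\uCob_\alpha$.
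\end{lemma}

\begin{proof}
Since $Z$ preserves traces, the morphisms it kills are negligible. The endomorphism algebras of $\cC_Z$ are finite dimensional, so idempotents lift from their quotients. Their radicals are negligible, because nilpotent endomorphisms have trace zero. This proves the first claim. The second holds because $\cC$, and therefore $\mathcal P$, has no non-zero negligible morphisms.
\end{proof}

\section{Modules attached to an evaluation}\label{sec:modules}

\subsection{The category $\cE$}
The objects of $\cE$ are the connected objects of $\Cob$, and its morphisms are linear combinations of connected cobordisms. A \emph{module} is a linear functor from $\cE$ to finite dimensional vector spaces. Turning cobordisms around defines the dual module $N^\vee(\Sigma)=N(\overline\Sigma)^*$.

We use the usual facts about simple modules over a linear category. If $S$ is simple and $S(\Sigma)\neq0$, then $S(\Sigma)$ is a simple $\End_\cE(\Sigma)$-module, and it determines $S$. Its multiplicity $[N:S]$ in $N(\Sigma)$ does not depend on $\Sigma$, and it is positive exactly when $S$ is a subquotient of $N$. We have $\tr_N=\sum_S[N:S]\tr_S$. By the density theorem, for pairwise non-isomorphic simple modules $S_1,\dots,S_r$ the map
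\begin{equation}\label{eq:density}
\Hom_\cE(\Sigma,\Sigma')\to\bigoplus_j\Hom\bigl(S_j(\Sigma),S_j(\Sigma')\bigr)
\end{equation}
is surjective. A family of modules is \emph{locally finite} if only finitely many of them are non-zero on any given $\Sigma$.

Suppose that (T) holds. By \eqref{eq:density}, for every simple $S$ and every linear map $\varphi:S(\Sigma')\to S(\Sigma)$ there is a morphism $Y':\Sigma'\to\Sigma$ in $\cE$ with
\begin{equation}\label{eq:extract}
\tau(Y'Y)=m_S\tr\bigl(\varphi\, S(Y)\bigr)\qquad\text{for all }Y:\Sigma\to\Sigma'.
\end{equation}
In particular the numbers $m_S$ are unique. Also, if $m_S\neq0$, then $S$ is killed by every two-sided ideal of $\cE$ on which $\tau$ vanishes.

\subsection{The module $V$}
A \emph{filling} of $\Sigma$ is a connected cobordism $\emptyset\to\Sigma$. Let $F(\Sigma)$ be the space with the fillings as a basis. It is paired with $F(\overline\Sigma)$ by $\langle u,v\rangle=\alpha(u\cup v)$, and $V(\Sigma)$ is its quotient by the kernel of this pairing.

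\begin{proposition}\label{prop:necessary}
If $\alpha$ has an abelian realization, then \textup{(F)} and \textup{(T)} hold. If it has one in $\sVec$, then all $m_S$ are integers.
\end{proposition}

\begin{proof}
Let $Z$ be a realization. The pairing on $F(\Sigma)$ factors through $\Hom(\one,Z(\Sigma))$, which gives (F).

The quotient $\cE'$ of $\cE$ by the kernel of $Z$ has finite dimensional Hom spaces, so its simple modules form a locally finite family. Given one of them, $S$, choose a primitive idempotent $e$ of $\cE'$ with $S(e)\neq0$, and put $m_S=\tr Z(e)$. Any two such idempotents define the projective cover of $S$, so they have isomorphic images and $m_S$ is well defined. On $\End_{\cE'}(\Sigma)$, both $\tau=\tr Z$ and $\sum m_S\tr_S$ are traces that vanish on the radical. They agree on primitive idempotents, so they are equal. In $\sVec$, the number $m_S$ is a superdimension.
\end{proof}

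For the rest of this section, $\alpha$ has bounded corank and satisfies (F) and (T). Then $V$ is a self-dual module.

Filling all the legs of a piece $X$ and applying $\alpha$ gives a multilinear form $V(X)$ on the spaces $V(\Sigma_j)$. Filling all legs but one gives an element $x$ of $V$, which represents $V(X)$ in the remaining variable. If $y$ is obtained in the same way from a second piece $Y$, then $V(X\cup Y)=\langle x,y\rangle$. So the forms $V(X)$ satisfy (G0) and (G1). They usually fail (G2), and the failure is measured by $\tau-\tr_V$.

Filling all legs but two gives a morphism of $\cE$. It follows that every submodule $N\subset V$ behaves as an ideal: \emph{if one of the inputs lies in $N$, then so does $x$.} The orthogonal complement $N^\perp$ is again a submodule. We write $I\subset V$ for the submodule spanned by the looped fillings.

Let $\cS$ be the set of simple modules with $m_S\neq0$ or $[V:S]\neq0$, and put $t_S=m_S-[V:S]$. The family $\cS$ is locally finite. It is stable under duality, with $t_{S^\vee}=t_S$, because $V$ is self-dual and $\tau$ is unchanged when a cobordism is turned around.

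\begin{lemma}\label{lem:loops}
The evaluation $\alpha$ vanishes in corank at least $2$. For $S\in\cS$ we have:
\begin{enumerate}
\item looped cobordisms act by zero on $S$;
\item if $X$ is a piece with three legs and $v\in F(\Sigma)$ is inserted in one of them, then $S(X(v))$ depends only on the class of $v$ in $V(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The looped cobordisms span a two-sided ideal $\mathcal L$ of $\cE$. A composite of $r$ of them has corank at least $r$, so $\tau$ vanishes on $\mathcal L^r$ for large $r$. If $m_S\neq0$, then $\mathcal L^rS=0$, and hence $\mathcal LS=0$ since $S$ is simple. By (T), $\tau$ vanishes on $\mathcal L$. This says that $\alpha$ vanishes in corank at least $2$. Consequently $\mathcal L^2V=0$, so $\mathcal L$ also kills the simple subquotients of $V$.

Claim (2) is clear for subquotients of $V$. The morphisms $X(v)$, with $v$ zero in $V$, span a two-sided ideal. The trace $\tau$ vanishes on it, because $\tau(X(v))$ is the pairing of $v$ with a filling. This gives (2) when $m_S\neq0$.
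\end{proof}

\subsection{Coefficients of simple modules}

\begin{definition}
Let $S\in\cS$. A \emph{coefficient} of $S$ is a linear form $v\mapsto s^*\bigl(S(X(v))s\bigr)$ on $V(\overline\Sigma)$, where $X$ is a piece with three legs, and $s$ and $s^*$ are a vector and a covector of $S$. We regard it as an element of $V(\Sigma)$, and let $J_S(\Sigma)\subset V(\Sigma)$ be the span of the coefficients.
\end{definition}

Attaching a cobordism to $X$ shows that $J_S$ is a submodule, and $J_{S^\vee}=J_S$. By definition, $v$ is orthogonal to $J_S$ exactly when all $X(v)$ act by zero on $S$. In particular Lemma \ref{lem:loops}(1) gives
\begin{equation}\label{eq:JI}
J_S\perp I .
\end{equation}

\begin{lemma}\label{lem:J}
If $m_S\neq0$, then $J_S\subset I$. If $S\cong N/N'$ for submodules $N'\subset N\subset V$, then $J_S\subset N\cap(N')^\perp$.
\end{lemma}

\begin{proof}
If $m_S\neq0$, then by \eqref{eq:extract} every coefficient has the form $v\mapsto\tau(Y'X(v))$. This is the pairing of $v$ with a combination of looped fillings.

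If $S=N/N'$, lift $s$ to $a\in N$ and represent $s^*$ by $b\in(N')^\perp$. The coefficient is the element obtained by inserting $a$ and $b$ in $X$. It lies in both submodules.
\end{proof}

The following orthogonality is what makes $\uCob_\alpha$ split as a product.

\begin{proposition}\label{prop:orthogonal}
Let $S,S'\in\cS$.
\begin{enumerate}
\item If $S\not\cong S'$, then $J_S\perp J_{S'}$.
\item If $J_S$ is not orthogonal to itself, then $m_S=0$, $[V:S]=1$ and $S\cong J_S/(J_S\cap J_S^\perp)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $m_S\neq0$, then $J_S\subset I$ is orthogonal to every $J_{S'}$ by \eqref{eq:JI}. So in both parts we may assume that $m_S=m_{S'}=0$, and write $S=N/N'$ and $S'=K/K'$ as subquotients of $V$.

(1) Suppose that some $j\in J_S$ is not orthogonal to $J_{S'}$. Then $X(j)a\notin K'$ for some piece $X$ and some $a\in K$. The element $X(j)a$ lies in $K$, and also in $J_S\subset N$. Hence $S'$ occurs in $N$. Since $S'\not\cong S$, it occurs in $N'$. Now Lemma \ref{lem:J} gives $J_{S'}\subset N'$ and $J_S\subset(N')^\perp$, a contradiction.

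(2) If $[V:S]\geq2$, we can choose $N'\subset N$ so that $S$ also occurs in $N'$. Then $J_S\subset N'\cap(N')^\perp$ is orthogonal to itself. So $[V:S]=1$. For the same reason $J_S\not\subset N'$, so $J_S$ maps onto $S$. The kernel $J_S\cap N'$ is a maximal submodule of $J_S$. It is contained in the proper submodule $J_S\cap J_S^\perp$, and the two are therefore equal.
\end{proof}

We call $S$ \emph{exceptional} in case (2), and \emph{ordinary} otherwise. An exceptional module has $t_S=-1$. We identify it with $J_S/(J_S\cap J_S^\perp)$, so that it inherits a symmetric perfect pairing from $V$.

\section{Equivalence with an exterior product of Deligne categories}\label{sec:thmI}

We keep the assumptions that $\alpha$ has bounded corank and satisfies (F) and (T).

\subsection{The factors}
To each $S\in\cS$ we attach a category $\cD_S$ and an object $U_S\in\cD_S$ of dimension $t_S$.

$\diamondsuit$ If $S\not\cong S^\vee$, then $\cD_S=\cD_{S^\vee}=\uRep(GL_{t_S})$. The objects $U_S$ and $U_{S^\vee}$ are its generator and the dual of the generator.

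$\diamondsuit$ If $S\cong S^\vee$ is ordinary, then by Schur's lemma its invariant pairing is symmetric or skew-symmetric. We take $\cD_S=\uRep(O_{t_S})$ or $\uRep(Sp_{t_S})$ accordingly, with generator $U_S$.

$\diamondsuit$ If $S$ is exceptional, then $\cD_S=\cO$ and $U_S=U$.

Let $\cD$ be the exterior product of the $\cD_S$, with one factor for each class $[S]=\{S,S^\vee\}$. It is semisimple.

\subsection{The realization}
For connected $\Sigma$, put
\[
Z(\Sigma)=V(\Sigma)\oplus\bigoplus_{S\in\cS}S(\Sigma)\otimes U_S\ \in\cD .
\]
The sum is finite. The pairings of $S$ with $S^\vee$, and of $U_S$ with $U_{S^\vee}$, have been chosen so that their tensor product is symmetric.

A component of a morphism $\bigotimes_jZ(\Sigma_j)\to\one$ is specified by choosing one summand at each leg. We say that a leg has \emph{type} $V$ or $[S]$ according to this choice. For a piece $X$ we set
\[
Z(X)=V(X)+\sum_{[S]}Z_{[S]}(X).
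\]
Here $V(X)$ is the component in which all legs have type $V$. In the components of $Z_{[S]}(X)$, a number $p\geq2$ of legs have type $[S]$, and the others have type $V$. Writing $v$ for the list of inputs at the latter, we define them as follows.

$\diamondsuit$ Let $S$ be ordinary. The component is zero unless $p=2$ and the two summands belong to a module and its dual, say $S$ and $S^\vee$. On vectors $s$ and $s^*$ of these modules it is
\[
s^*\bigl(S(X(v))s\bigr)\cdot\bigl(U_S\otimes U_{S^\vee}\to\one\bigr).
\]
This is well defined by Lemma \ref{lem:loops}(2). It does not depend on the order of the two legs, because the total pairing is symmetric and invariant.

$\diamondsuit$ Let $S$ be exceptional. On vectors $s_1,\dots,s_p$ of $S$, with lifts $j_1,\dots,j_p$ to $J_S$, the component is
\begin{equation}\label{eq:exceptional}
V(X)(j_1,\dots,j_p,v)\cdot\kappa_p|_{U^{\otimes p}} .
\end{equation}
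Since $p\geq2$, the form $V(X)$ is represented in each variable $j_l$ by an element of $J_S$. So the value does not depend on the lifts. As $\kappa_0=1$ and $\kappa_1|_U=0$, formula \eqref{eq:exceptional} also gives the correct components of $Z(X)$ for $p=0$ and $p=1$.

In both cases we have:
\begin{equation}\label{eq:inJ}
\text{in each variable of type $V$, the form $Z_{[S]}(X)$ is represented by elements of $J_S$.}
\end{equation}

\begin{proposition}\label{prop:realization}
These data define a realization $Z:\Cob\to\cD$ of $\alpha$.
\end{proposition}

\begin{proof}
For a closed piece we have $Z(X)=\alpha(X)$. The cylinder gives the direct sum of the pairings on the summands, so (G0) holds. In particular, in a contraction the two glued legs have the same type.

\emph{Proof of} (G1). Glue pieces $X$ and $Y$ along one leg. Contracting $V(X)$ with $V(Y)$ gives $V(X\cup Y)$. If $[S]\neq[S']$, then $Z_{[S]}(X)$ and $Z_{[S']}(Y)$ can only be contracted along $V$. The result is zero by \eqref{eq:inJ} and Proposition \ref{prop:orthogonal}(1). So we may treat one class $[S]$ at a time.

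Let $S$ be ordinary. Contracting $Z_{[S]}(X)$ with $V(Y)$ inserts the filled piece $Y$ in $X$. This gives the components of $Z_{[S]}(X\cup Y)$ whose two special legs are both on $X$. In the same way we get those with both special legs on $Y$. Contracting $Z_{[S]}(X)$ with $Z_{[S]}(Y)$ along a leg of type $[S]$ gives the components with one special leg on each side, because $S$ is a functor. Contracting them along $V$ gives zero, since $J_S\perp J_S$.

Let $S$ be exceptional. Among the legs that are not glued, suppose that $p$ legs of $X$ and $q$ legs of $Y$ have type $[S]$. Inserting the inputs in $X$ and $Y$, lifted to $J_S$ where needed, gives elements $x$ and $y$ of $V$. Contraction along $V$ contributes $\langle x,y\rangle\,\kappa_p\otimes\kappa_q$. This is $\langle x,y\rangle$ times the contraction of $\kappa_{p+1}$ with $\kappa_{q+1}$ along $\one\subset A$.

Contraction along $S\otimes U$ contributes $\langle x,y\rangle$ times the contraction of $\kappa_{p+1}$ with $\kappa_{q+1}$ along $U$. Indeed, if $p,q\geq1$, then $x,y\in J_S$, and the pairing on $S$ is induced from $V$. If $p=0$ or $q=0$, both expressions are zero. By \eqref{eq:kappa} the two contributions add up to $\langle x,y\rangle\,\kappa_{p+q}$, as required.

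\emph{Proof of} (G2). Let $X'$ be obtained by gluing together two legs of $X$. Since $X'$ is looped, $Z_{[S]}(X')=0$. This follows from Lemma \ref{lem:loops}(1) for ordinary $S$, and from \eqref{eq:JI} for exceptional $S$. Thus $Z(X')=V(X')$.

Suppose first that all legs of $X'$ have type $V$, with inputs $v$, and let $Y=X(v)$. The contraction of $Z(X)$ is
\[
\tr_V(Y)+\sum_{S\in\cS}t_S\tr_S(Y)=\sum_Sm_S\tr_S(Y)=\tau(Y)=V(X')(v).
\]

It remains to show that the contraction is zero when $p\geq1$ legs of $X'$ have type $[S]$. We may assume that the others have type $V$, since $Z(X)$ has no component involving two classes.

If $S$ is ordinary, a non-zero term needs $p=2$ and both glued legs of type $V$. By \eqref{eq:inJ}, the bilinear form on these two legs lies in $J_S\otimes J_S$. Its contraction is zero because $J_S\perp J_S$.

If $S$ is exceptional, inserting the inputs in $V(X)$ again leaves an element of $J_S\otimes J_S$. Let $c$ be its image under the pairing. The trace over $V$ and the trace over $S$ are then both equal to $c$. So the terms from $V$ and from $S\otimes U$ are $c$ times the self-contraction of $\kappa_{p+2}$ along $\one$ and along $U$. Their sum is zero by \eqref{eq:kappa}.
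\end{proof}

\begin{lemma}\label{lem:full}
The functor $\cD_Z\to\cD$ is an equivalence.
\end{lemma}

\begin{proof}
A filling $v$ of $\Sigma$ gives the morphism $\one\to Z(\Sigma)$ defined by its class in $V(\Sigma)$. Fillings of $\overline\Sigma$ likewise give all linear forms on the summand $V(\Sigma)$. So this summand splits off in $\cD_Z$ as a sum of copies of $\one$.

For a morphism $Y$ of $\cE$ we have $Z(Y)=V(Y)\oplus\bigoplus_SS(Y)\otimes\mathrm{id}_{U_S}$. By \eqref{eq:density}, $\cD_Z$ contains $\varphi\otimes\mathrm{id}_{U_S}$ for every linear map $\varphi:S(\Sigma)\to S(\Sigma')$. Hence each $Z(\Sigma)$ decomposes in $\cD_Z$ into copies of $\one$ and of the $U_S$. Every $U_S$ occurs, and the identity maps between its various copies lie in $\cD_Z$.

The evaluation and coevaluation cobordisms now give the pairings $U_S\otimes U_{S^\vee}\to\one$ and their inverses. These generate $\cD_S$ when $S$ is ordinary.

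If $S$ is exceptional, then $S(X(j))\neq0$ for some $j\in J_S$ and some piece $X$ with three legs. Thus $V(X)$ is non-zero on $J_S^{\otimes3}$, and by \eqref{eq:exceptional} the restriction of $\kappa_3$ to $U^{\otimes3}$ lies in $\cD_Z$. Together with the pairing on $U$, it determines the Frobenius algebra $A=\one\oplus U$, whose structure maps generate $\cO$. So the functor is full and essentially surjective.
\end{proof}

\begin{proof}[Proof of Theorem I]
Conditions (F) and (T) are necessary by Proposition \ref{prop:necessary}. Assume that they hold. Then $\alpha$ vanishes in corank at least $2$ by Lemma \ref{lem:loops}, and it has a realization in $\cD$ by Proposition \ref{prop:realization}. Lemmas \ref{lem:recognize} and \ref{lem:full} give $\uCob_\alpha\simeq\cD$.

Suppose that all $m_S$ are integers. Every integer is the superdimension of a super vector space with a symmetric perfect pairing, and of one with a skew-symmetric perfect pairing. The proof of Proposition \ref{prop:realization} used only the dimensions, the pairings and \eqref{eq:kappa}. So it works in $\sVec$, with such spaces as the $U_S$ and with $\Lambda$ in place of $A$. The converse is in Proposition \ref{prop:necessary}.
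\end{proof}

\begin{example}
For oriented surfaces, $\cE$ is the algebra $\kk[x]$ generated by the handle. Let $\alpha=(\alpha_0,\alpha_1,0,\dots)$ be non-zero. The only module in $\cS$ is $S=\kk[x]/(x)$, and $m_S=\alpha_1$. If $\alpha_1\neq0$, then $[V:S]=2$ and we get $\uRep(O_{\alpha_1-2})$. If $\alpha_1=0$, then $S$ is exceptional. These are the two polynomial cases of \cite{KOK}.
\end{example}

\section{Invariants of 3-manifolds}\label{sec:three}

\subsection{Weighted cobordisms}\label{sec:weighted}
Quantum invariants need the signature extension of the category of oriented $3$-dimensional cobordisms, see \cite[Chapter IV]{T1}. We use the version in which each connected component has its own weight.

The connected objects are the boundaries $\Sigma_g$ of the standard handlebodies $H_g$. A piece is represented by a compact oriented $4$-manifold $W$ with connected boundary, together with disjoint embeddings of $H_{g_1},\dots,H_{g_r}$ in $\partial W$. We remember only $\partial W$, the embeddings, and the \emph{weight} $\sigma(W)$. The underlying cobordism is the complement of the handlebodies. Two legs are glued by identifying their handlebodies through a fixed reflection of $H_g$.

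We may take $W$ to be $B^4$ with $2$-handles attached along a framed link $L$. Each $H_g$ is then a thickened coupon with $g$ ribbons in $S^3\smallsetminus L$. Moving the coupons to the top and deleting them leaves a framed tangle, which we call a \emph{presentation} of the piece. It consists of $L$ and of $g$ arcs for each leg of genus $g$. Gluing has the following description.

$\diamondsuit$ To glue two different pieces, join the two groups of $2g$ ends by nested caps. This creates $g$ new surgery components.

$\diamondsuit$ To glue together two legs of one piece, do the same, and encircle the $2g$ strands by a $0$-framed unknot.

Indeed, gluing along $H_g$ amounts to attaching one $1$-handle and $g$ handles of index $2$. In the second case we trade the $1$-handle for a $0$-framed $2$-handle, which changes neither the boundary nor the signature.

\subsection{Lyubashenko invariants}
Let $\alpha$ be the invariant of weighted closed $3$-manifolds attached to a non-semisimple modular category \cite{Ly}. We use three known properties \cite{Ke,KL}. First, $\alpha(S^3)\neq0$ and $\alpha(M\#M')\alpha(S^3)=\alpha(M)\alpha(M')$. Second, the pairing of fillings of $\Sigma_g$ factors through a finite dimensional space. Third, $\alpha(M)=0$ when $b_1(M)>0$. Since $\alpha(S^1\times S^2)=0$, there is no realization in ordinary vector spaces.

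\begin{corollary}
For this evaluation $\uCob_\alpha\simeq\cO$, and $\alpha$ has a realization in $\sVec$.
\end{corollary}

\begin{proof}
The corank is bounded, (F) holds, and $\tau=0$. Connected sums of two fillings act on $V$ by operators of rank one, and these span all linear maps. So $V$ is simple. The space $V(S^2)$ is spanned by the ball, and inserting the ball in a punctured cylinder gives the identity. Hence $J_V(S^2)=V(S^2)$, and $V$ is exceptional. Now apply Theorem I.
\end{proof}

\subsection{The LMO invariant}\label{sec:lmo}
Fix $n\geq1$, and let $\mathcal A_{\leq n}$ be the algebra of closed trivalent Jacobi diagrams modulo those of degree greater than $n$. For a framed link $L$, let $\check Z(L)$ be its Kontsevich integral, with the value $\nu$ of the unknot added to each component.

We describe the map $\iota_n$ of \cite{LMO} as in \cite{BGRT}. Express a diagram through diagrams whose legs on each circle are symmetrized. Keep those with exactly $2n$ legs on each circle, sum over all pairings of the legs on each circle, and replace loops without vertices by $-2n$. Let $u_\pm\in\mathcal A_{\leq n}$ be the value of $\iota_n\check Z$ on the unknot with framing $\pm1$. Its constant term is $(\mp1)^n$. If the linking matrix of $L$ has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues, then by \cite{LMO}
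\[
\Omega_n(M)=u_+^{-\sigma_+}u_-^{-\sigma_-}\,\iota_n\check Z(L)\in\mathcal A_{\leq n}
\]
depends only on the manifold $M$ obtained by surgery on $L$.

Let $D$ be the square root of $u_+u_-$ with constant term $i^n$. Let $w$ be a linear form on $\mathcal A_{\leq n}$ supported in degree $n$. If $L$ has $\ell$ components and signature $\sigma$, we put
\begin{equation}\label{eq:alphaw}
\alpha_w(M,\sigma)=w\bigl(D^{-\ell}\iota_n\check Z(L)\bigr)=w\bigl((u_+/D)^{\sigma}D^{-b_1(M)}\Omega_n(M)\bigr).
\end{equation}
The second expression shows that this is an evaluation. By \cite{Le}, every finite type invariant of integral homology spheres that vanishes on $S^3$ is a sum of such functions, taken in weight zero.

\begin{theorem}\label{thm:lmo}
Every $\alpha_w$ has bounded corank and satisfies \textup{(F)} and \textup{(T)}. Hence it has an abelian realization, and $\uCob_{\alpha_w}$ is described by Theorem I.
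\end{theorem}

\begin{proof}
\emph{Step 1: a Lie superalgebra.} Let $T=\kk^{2n}$ be the standard representation of $G=Sp(2n)$, placed in odd parity. Take odd variables $f_{abc}$, symmetric in their indices, and use them as the structure constants of a bracket on $T$ that preserves the symplectic form. Let $R$ be the exterior algebra on the $f_{abc}$, modulo the Jacobi identity and modulo all monomials of degree greater than $2n$. We call the degree in the $f_{abc}$ the \emph{level}.

Then $\mathfrak g=R\otimes T$ is a metric Lie superalgebra over $R$ of superdimension $-2n$, with an action of $G$. Symmetrization identifies its enveloping algebra $\cU$ with $R\otimes\Lambda T$. The adjoint action of $T$ on $\cU$ goes through $R\otimes\mathfrak{sp}(T)$ and raises the level by one.

The weight system of $\mathfrak g$ sends a diagram on $r$ arcs to an element of $(\cU^{\otimes r})^G$, with tensor products taken over $R$. It kills diagrams of large degree. Under it, $\iota_n$ becomes the application to each circle of the coefficient $\ber:\cU\to R$ of $\Lambda^{2n}T$, suitably normalized.

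By the two fundamental theorems of invariant theory for $G$, the algebra $R^G$ is the quotient of $\mathcal A_{\leq n}$ by the relation that the sum of all pairings of $2n+2$ points is zero, loops being counted as $-2n$. This is the relation $P_{n+1}$ of \cite[\S3]{LMO}, where it is shown to have no effect in degrees at most $n$. So we may regard $w$ as a $G$-invariant form on $R$ supported in level $2n$.

\emph{Step 2: presentations.} Take the Kontsevich integral of a presentation, with a fixed bracketing of each group of ends. Add $\nu$ to each closed component and apply $D^{-1}\ber$ to it. A presented filling $v$ of $\Sigma_g$ gives in this way an element $a(v)\in(\cU^{\otimes g})^G$. A presented cobordism $Y:\Sigma_g\to\Sigma_h$ gives $a(Y)\in(\cU^{\otimes g}\otimes\cU^{\otimes h})^G$.

Joining two groups of ends by caps, and treating the new circles in the same way, defines a $G$-invariant pairing $\beta:\cU^{\otimes g}\otimes\cU^{\otimes g}\to R$. We get
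\begin{equation}\label{eq:beta}
\alpha_w(u\cup v)=w\bigl(\beta(a(u),a(v))\bigr),
\end{equation}
which proves (F). Likewise $a(Yv)=f_Y(a(v))$ for an $R$-linear $G$-map $f_Y:\cU^{\otimes g}\to\cU^{\otimes h}$.

Denote the part of level zero by a superscript $0$. In level zero $\mathfrak g$ is abelian, so associators and $\nu$ are trivial. The Kontsevich integral of a tangle becomes $\exp\bigl(\frac12\sum\mathrm{lk}_{jl}\,\omega_{jl}\bigr)$, where $\omega_{jl}$ is the inverse symplectic form placed on components $j$ and $l$. Up to a non-zero scalar, $\beta^0$ is a product of $g$ copies of the pairing $\ber(xy)$ on $\Lambda T$. It is perfect and supersymmetric. The map $f_Y^0:(\Lambda T)^{\otimes g}\to(\Lambda T)^{\otimes h}$ is the contraction of $a(Y)^0$ with $\beta^0$, and $f^0_{Y'Y}=f^0_{Y'}f^0_Y$ for the glued presentation.

Tangles without closed components realize all symmetric integer linking matrices. Their exponentials span the algebra generated by the commuting nilpotent elements $\omega_{jl}$. By the first fundamental theorem, this is the whole space of invariants. Hence
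\begin{equation}\label{eq:span}
\text{the maps $f_Y^0$ span }\Hom_G\bigl((\Lambda T)^{\otimes g},(\Lambda T)^{\otimes h}\bigr).
\end{equation}

\emph{Step 3: the encircling unknot.} A $0$-framed unknot around one strand gives an element $c\in\cU^G$. Placed around the $2g$ ends of a leg, it acts on $\cU^{\otimes g}$ by the adjoint action of $c$. We claim that this operator has level $2n$.

In symmetrized form, $c$ comes from diagrams with $2n$ legs on the unknot. Consider a connected component of such a diagram, with $k$ legs on the unknot, $l$ legs on the strand, and $q$ trivalent vertices. It contributes $q+l$ to the level of the operator. If $l\geq1$, then $q+l\geq k+2l-2\geq k$. If $l=0$, the component is not a tree: a single edge is excluded because the framing is zero, and any other tree vanishes by antisymmetry. So again $q\geq k$. Adding over the components proves the claim.

Thus a looped cobordism $Y$ has a presentation with $f_Y^0=0$. Moreover, applying $w$ to the adjoint action of $c$ gives the action of a central element $\zeta$ of the enveloping algebra of $\mathfrak{sp}(T)$. This element has degree at most $2n$ and does not depend on $g$.

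\emph{Step 4: the trace.} For a presented $Y:\Sigma_g\to\Sigma_g$, Step 3 gives
\[
\tau(Y)=w\bigl(\beta((c\otimes1)a(Y))\bigr)=\beta^0\bigl((\zeta\otimes1)a(Y)^0\bigr)=\operatorname{str}(\zeta f_Y^0).
\]
This is zero for looped $Y$, so $\alpha_w$ vanishes in corank at least $2$.

Let $T_\mu$ be the irreducible representation of $G$ with highest weight $\mu$, and let $\zeta(\mu)$ be the scalar by which $\zeta$ acts on it. Put $S_\mu(\Sigma_g)=\Hom_G(T_\mu,(\Lambda T)^{\otimes g})$. The isotypic part of type $\mu$ has parity $|\mu|$, so
\begin{equation}\label{eq:trace}
\tau(Y)=\sum_\mu m_\mu\tr\bigl(f_Y^0\,|\,S_\mu(\Sigma_g)\bigr),\qquad m_\mu=(-1)^{|\mu|}\zeta(\mu)\dim T_\mu .
\end{equation}

Suppose that $m_\mu\neq0$. By \eqref{eq:span} and \eqref{eq:trace}, the action of $f^0_Y$ on $S_\mu$ is determined by the numbers $\tau(Y'Y)$. So it depends only on the cobordism $Y$, and the cylinder acts as the identity. Therefore $S_\mu$ is an $\cE$-module. By \eqref{eq:span} these modules are simple and pairwise non-isomorphic. They form a locally finite family, and (T) follows.
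\end{proof}

\subsection{The Casson--Walker--Lescop invariant}\label{sec:casson}
Let $n=1$, and let $\theta$ be the theta graph. The degree one part of $\Omega_1(M)$ is $\frac12(-1)^{b_1(M)}\lambda(M)\theta$, and its constant term vanishes when $b_1(M)>0$ \cite{LMO,BH}. Also $\lambda(S^1\times S^2)=-\frac1{12}$ and $\lambda(S^1\times S^1\times S^1)=1$ \cite{Les}. Given $s\in\kk^\times$, we take $\alpha=\alpha_w$ with $w(\theta)=24is$. By \eqref{eq:alphaw},
\[
\alpha(M,0)=-12\,s\,i^{\,b_1(M)-1}\lambda(M).
\]

\begin{corollary}\label{cor:casson}
For this evaluation $\uCob_\alpha\simeq\boxtimes_{k\geq0}\uRep(O_{t_k})$, where
\[
t_k=(-1)^k(k+1)\bigl(1-2k(k+2)\bigr)s-2\delta_{k,0}-\delta_{k,3}.
\]
There is a realization in $\sVec$ if and only if $s\in\mathbb Z$.
\end{corollary}

\begin{proof}
Here $G=SL(2)$, and $T_k$ has dimension $k+1$. Since $\zeta$ is central of degree at most $2$, we have $m_k=(-1)^k(k+1)(x+yk(k+2))$ for two constants $x,y$.

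The traces of the identities of $\Sigma_0$ and $\Sigma_1$ are the values of $\alpha$ on $S^1\times S^2$ and on the $3$-torus, in weight zero. As $\Lambda T=T_0\oplus T_1\oplus T_0$, we get $m_0=s$ and $2m_0+m_1=12s$. So $x=s$ and $y=-2s$. All $m_k$ are non-zero, and they are all integers exactly when $s$ is.

Next we compute $V$. We have $\Lambda^2T_3=T_4\oplus T_0$, and the Jacobi identity kills $T_4$. Thus $R=T_0\oplus T_3\oplus T_0$, and $w$ makes it a Frobenius algebra. It follows that $w\beta$ is a perfect pairing on $(\cU^{\otimes g})^G$. Filtered by level, this space has graded pieces $S_0(\Sigma_g)$, $S_3(\Sigma_g)$ and $S_0(\Sigma_g)$, on which $f_Y$ acts through $f_Y^0$.

We claim that the elements $a(v)$ span these spaces. Their span is stable under all $f_Y$, so by simplicity it is enough to reach each level once. The ball gives level $0$, and the punctured $S^1\times S^2$ gives level $2$. For level $1$, subtract the trivial tangle with three arcs from the Borromean one. They have the same linking matrix. The coefficient of the tripod in the difference is Milnor's triple linking number $\pm1$ \cite{HM}, and the tripod has the non-zero value $(f_{abc})$. This proves the claim.

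By \eqref{eq:beta}, $V(\Sigma_g)\cong(\cU^{\otimes g})^G$. So $V$ has composition factors $S_0,S_3,S_0$, and the parameters $t_k$ are as stated. No $S_k$ is exceptional, because $m_k\neq0$.

Finally, turning a cobordism around exchanges the two groups of ends without changing linking numbers. So it replaces $f_Y^0$ by its adjoint for $\beta^0$, and $\beta^0$ induces an invariant pairing on $S_k$. Both $\beta^0$ and the invariant form on $T_k$, placed in parity $k$, are supersymmetric. Hence the pairing on $S_k$ is symmetric, and every factor in Theorem I is orthogonal.
\end{proof}

\section{Surfaces with a map to a surface of genus two}\label{sec:thmII}

In this section $B$ is a closed oriented hyperbolic surface of genus $2$. The morphisms of $\Cob$ are oriented surfaces with a map to $B$, up to diffeomorphism and homotopy relative to the boundary. Every connected object is isomorphic to a constant loop or to a closed geodesic, so we may use only these.

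A tensor category is \emph{finitely generated} if it is generated, as a pseudo-abelian rigid symmetric category, by finitely many objects and morphisms.

\subsection{A family of TQFTs}
A simple separating geodesic $\gamma_0$ cuts $B$ into one-holed tori $P_+$ and $P_-$. Choose an embedded graph $\Gamma\subset B$ as follows. It has a vertex in each $P_\pm$, with two loops $a_\pm,b_\pm$ onto which $P_\pm$ retracts. One more edge joins the two vertices and crosses $\gamma_0$ once. The complement of $\Gamma$ is a disc, so every closed geodesic meets $\Gamma$.

There are only countably many closed geodesics. We take $\Gamma$ piecewise geodesic, with its vertices and corners on none of them. Then all these intersections are transverse.

Let $\cC$ be a semisimple tensor category. Let $K\in\cC\boxtimes\sVec$ be an object of \emph{dimension zero} with a symmetric perfect pairing. Attach to each vertex of $\Gamma$ a morphism $K^{\otimes5}\to\one$, with the factors indexed by its half-edges. For a constant loop put $Z(\gamma)=\Lambda$, as in Section \ref{sec:tensor}. For a geodesic $\gamma$ put
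\[
Z(\gamma)=K^{\otimes\gamma^{-1}(\Gamma)} .
\]

For a piece $X$, let $X^+$ be the result of capping all its constant legs by discs.

\begin{definition}
A piece $X$ is \emph{spherical} if $X^+$ is a sphere. It is \emph{convex} if $X^+$ is an annulus, or if $X^+\to B$ is homotopic relative to the boundary to an orientation preserving immersion.
\end{definition}

If $X$ is convex, then $X^+\to B$ is injective on $\pi_1$. We attach to it a morphism $\Net(X)$ from the tensor product of the objects at its geodesic legs to $\one$.

$\diamondsuit$ Suppose that $X^+$ is immersed. Then it is hyperbolic with geodesic boundary. The immersion lifts to an isometry onto the convex core of the cover of $B$ with group $\pi_1(X^+)$. So it is unique up to a diffeomorphism of $X^+$ that fixes the boundary. We place the given morphisms at the vertices of the preimage of $\Gamma$, and contract them along its edges using the pairing on $K$.

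$\diamondsuit$ Suppose that $X^+$ is an annulus. In the universal covers, its two boundary lines map homeomorphically onto the same geodesic. This identifies the two boundary circles over $B$, and we use the identification to pair their tensor factors.

Such an annulus can be homotoped into its geodesic. So attaching it to a convex piece only reparametrizes a leg, and changes $\Net$ by the corresponding bijection of tensor factors.

\begin{lemma}\label{lem:cut}
Let $X$ be obtained from one or two pieces by gluing two geodesic legs. If $X$ is convex, so are these pieces. Conversely, suppose that they are convex. Then either $X^+$ is a torus glued from an annulus, or $X$ is convex and $\Net(X)$ is the contraction of their morphisms $\Net$.
\end{lemma}

\begin{proof}
We may assume that there are no constant legs. Let $c\subset X$ be the gluing curve. It is essential, since its image in $B$ is.

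If $X$ is an annulus, then $c$ cuts it into two annuli. If $X$ is immersed, then $c$ is isotopic to a simple closed geodesic of $X$, possibly a boundary component. Cutting there gives immersed surfaces, or an immersed surface and an annulus. The homotopy from the given map to the immersion may move $c$. This changes the pieces only by attaching annuli, so they are convex.

For the converse, the case where an annulus is attached to another piece was noted above. An annulus glued to itself gives a torus. In the remaining cases all pieces are immersed. The two legs run along the same geodesic in opposite directions, so their collars map to opposite sides of it. The immersions therefore glue to an immersion, and the preimages of $\Gamma$ glue as well.
\end{proof}

Let $\pi:\Lambda\to\kk$ be the augmentation. Write $z_1,\dots,z_p\in\Lambda$ for the inputs at the constant legs of a piece $X$, and define
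\[
Z(X)=\begin{cases}
\varepsilon(z_1\cdots z_p)&\text{if $X$ is spherical,}\\
\pi(z_1)\cdots\pi(z_p)\,\Net(X)&\text{if $X$ is convex,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{prop:hqft}
These data define a TQFT $Z:\Cob\to\cC\boxtimes\sVec$.
\end{proposition}

\begin{proof}
Condition (G0) is clear. In a gluing along geodesic legs, none of the pieces involved is spherical. So (G1) and (G2) follow from Lemma \ref{lem:cut}, except when an annulus closes up to a torus. Then $Z(X)=0$. The contraction is a multiple of the trace of a permutation of the factors of $K^{\otimes r}$, with $r\geq1$. This trace is a positive power of $\dim K=0$.

Now consider constant legs. Since $\pi(z)=\varepsilon(\xi\eta z)$, the contraction of $\pi$ with $\pi$ is $\varepsilon((\xi\eta)^2)=0$.

Let $X$ be glued from $X_1$ and $X_2$, so that $X^+=X_1^+\#X_2^+$. If both are spherical, (G1) is one of the rules \eqref{eq:kappa}. If only $X_1$ is spherical, then $X^+$ agrees with $X_2^+$, because $\pi_2(B)=0$. The contraction inserts in $\pi$ the product of the inputs of $X_1$, and (G1) holds since $\pi$ is an algebra map. If neither is spherical, the contraction is zero. So is $Z(X)$, because $X^+$ contains an essential curve with trivial image in $B$.

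Finally, gluing together two constant legs of one piece also creates such a curve, so the result has value zero. The contraction is zero as well, by \eqref{eq:kappa} for a spherical piece, and by the remark on $\pi$ for a convex one.
\end{proof}

\subsection{Proof of Theorem II}
It remains to choose $K$ and the morphisms at the vertices. We write morphisms in terms of elements, as a shorthand for composites of structure maps.

\begin{lemma}\label{lem:traces}
Let $K_0\in\cC$, and let $t_k:K_0^{\otimes k}\to\one$ be cyclically invariant morphisms for $1\leq k\leq N$. There are an object $W$ and a morphism $\rho:K_0\to W\otimes W^*$ such that
\[
\tr\bigl(\rho(y_k)\cdots\rho(y_1)\bigr)=t_k(y_1,\dots,y_k)\qquad\text{for }1\leq k\leq N.
\]
\end{lemma}

\begin{proof}
These traces are cyclically invariant and add under direct sums. By induction on $N$ we may therefore assume that $t_k=0$ for $k<N$.

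Take $W=\bigoplus_{j=0}^{N-1}K_0^{\otimes j}$. Let $\rho(y)$ send $x\in K_0^{\otimes j}$ to $x\otimes y$ if $j<N-1$, and to $\frac1Nt_N(x\otimes y)\in\one$ if $j=N-1$. A product of $k<N$ such operators shifts $j$ by $k$ modulo $N$, so it has trace zero. A product of $N$ of them preserves each of the $N$ summands. Its trace on each one is a cyclic rotation of $\frac1Nt_N$.
\end{proof}

\begin{proof}[Proof of Theorem II]
Let $Q$ be the direct sum of the generating objects of $\cC$ and their duals. It has a symmetric perfect pairing. Add the projections onto these summands to the generating morphisms, and use the pairing to write each generator as $\varphi_r:Q^{\otimes n_r}\to\one$, with $n_r\geq1$. Then $\cC$ is generated by $Q$, its pairing, the inverse of the pairing, and the finitely many $\varphi_r$.

Let $K_0=\one\oplus Q$, with the orthogonal sum of the pairings. Let $t_1:K_0\to\one$ be the projection and $t_2$ the pairing. Choose distinct integers $k_r>\max(n_r,2)$. Regard $\varphi_r$ as a form on $K_0^{\otimes k_r}$ supported on the summand $Q^{\otimes n_r}\otimes\one^{\otimes(k_r-n_r)}$, and let $t_{k_r}$ be the sum of its cyclic rotations. No non-trivial rotation preserves this summand, so $t_{k_r}$ restricts on it to $\varphi_r$. Put $t_k=0$ for the other $k$, and take $W$ and $\rho$ from Lemma \ref{lem:traces}, with $N$ large enough to cover $2$ and all the $k_r$.

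Now let
\[
K=(K_0\oplus W\oplus W^*)\otimes\Lambda\ \in\ \cC\boxtimes\sVec .
\]
It has dimension zero and a symmetric perfect pairing. It contains $K_0\oplus W\oplus W^*$ as an orthogonal summand, since $\varepsilon(1)=1$.

At each vertex of $\Gamma$ we use the following morphism, extended by zero to $K^{\otimes5}$. On the half-edge leading to $\gamma_0$ and the two half-edges of $a_\pm$, it is $\rho$. On each half-edge of $b_\pm$, it is the projection to $\one\subset K_0$. Let $Z$ be the TQFT of Proposition \ref{prop:hqft}, and let $\alpha$ be its partition function. By Lemma \ref{lem:recognize}, $\uCob_\alpha$ is semisimple.

We have $Z(\gamma_0)=K$. Consider the cyclic cover of $P_+$ of degree $k$ that unwinds $a_+$ and in which $b_+$ lifts to closed loops. Since $\gamma_0$ is a commutator in $\pi_1(P_+)$, this cover has $k$ boundary circles, each of degree one. So it is a convex piece $\gamma_0^{\sqcup k}\to\emptyset$. The preimage of $a_+$ is a cycle of length $k$, and each lift of $b_+$ contributes the factor $1$. Hence, for $k\leq N$, the value of $Z$ on this piece is $t_k$, extended by zero.

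In the same way, the covers of $P_-$ of degrees $1$ and $2$ give the inclusion $\one\to K_0$ and the inverse of the pairing on $K_0$.

Composing these morphisms with $t_1$ and $t_2$, we find the projections of $K$ onto $\one$ and onto $K_0$ in the image of $Z$. Thus $Q$ is a direct summand of $Z(\gamma_0)$ in $(\cC\boxtimes\sVec)_Z$. Its pairing, the inverse of the pairing, and all the $\varphi_r$ are morphisms of that category. So the functor to $\cC\boxtimes\sVec$ is full on the tensor subcategory generated by $Q$, and identifies it with $\cC$. By Lemma \ref{lem:recognize}, this subcategory embeds fully in $\uCob_\alpha$.
\end{proof}

\end{document}
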